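\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Dou}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
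\newcommand{\Arg}{\operatorname{Arg}}

\title[The K\"ahler property for Douady spaces]{On the K\"ahler property for Douady spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative answer to Hironaka's question whether the Douady space of a K\"ahler space is K\"ahler. The Douady space of $k\geq 2$ points on $X$ is shown to carry no K\"ahler metric when (i) $X$ is the universal cover of $\C^2\setminus\R^2$, a flat K\"ahler surface diffeomorphic to $\R^4$, (ii) $X$ is the universal family of complex tori of dimension $g\geq 2$ with an irrational polarization, or (iii) $X$ is a certain locally symmetric elliptic surface. All three manifolds are non-compact. The last two are complete and holomorphically convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The compact complex subspaces of a complex space $X$ are parametrized by its Douady space $\Dou(X)$ \cite{Dou66}. When $X$ is projective, so are the connected components of $\Dou(X)$ \cite{Gro61}. In 1977 Hironaka asked whether $\Dou(X)$ is K\"ahler whenever $X$ is a K\"ahler space (see \cite{Hir77} and the introduction of \cite{Var89}).

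Several results point towards a positive answer. Fujiki proved that the irreducible components of $\Dou(X)_{\rm red}$ are compact if $X$ is compact K\"ahler \cite{Fuj78}. The Barlet space of compact cycles is K\"ahler for every K\"ahler space $X$, compact or not (see \cite{Var89}, \cite{BV89}). The space $X^{[k]}\subset\Dou(X)$ of subspaces of length $k$ is K\"ahler if $X$ is a compact K\"ahler surface (see \cite{Var84}, \cite{Var89}). For a K\"ahler manifold $X$, the locus of submanifolds in $\Dou(X)$ carries a K\"ahler form of Weil--Petersson type, which extends as a positive current (see \cite{AS06}, \cite{AS18} and their references).

We show here that the answer is nevertheless negative, already for a contractible flat surface.

\begin{theorem}\label{thm:flat}
Let $X$ be the universal cover of $\C^2\setminus\R^2$. Then $X$ is a flat K\"ahler surface diffeomorphic to $\R^4$, and $X^{[k]}$ is not K\"ahler for any $k\geq 2$. The Douady spaces of $k\geq2$ points on $X\times\C^{n-2}$, $n\geq 3$, are not K\"ahler either.
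\end{theorem}

The Douady space of a Riemann surface is K\"ahler, so dimension $2$ is optimal. The surface in Theorem \ref{thm:flat} is not pseudoconvex and its metric is incomplete. One might hope for a positive answer under convexity and completeness assumptions, but the next two results rule this out.

\begin{theorem}\label{thm:tori}
Let $(V,\omega)$ be a real symplectic vector space of dimension $2g\geq 4$, let $\Lambda\subset V$ be a lattice, and let $\TT\to\HH_g$ be the universal family of complex tori $V/\Lambda$ polarized by $\omega$ (see Definition \ref{def:tori}). Then $\TT$ is a holomorphically convex complete K\"ahler manifold, and the following are equivalent.
\begin{enumerate}
\item $\Dou(\TT)$ is K\"ahler.
\item $\TT^{[k]}$ is K\"ahler for some $k\geq 2$.
\item A positive multiple of $\omega$ is integral on $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:elliptic}
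There is a holomorphically convex surface $X$ with a complete locally symmetric K\"ahler metric such that $X^{[k]}$ is not K\"ahler for any $k\geq 2$.
\end{theorem}

We now outline the proof of Theorem \ref{thm:flat}. A holomorphic curve in $X^{[2]}$ can be given by a pair of maps $x,y:A\to X$. Suppose that $X^{[2]}$ is K\"ahler, and let $\kappa>0$ be the area of the line of double points supported at a given point of $X$. Since $X$ is contractible, Stokes' theorem expresses the area of the curve as a boundary integral minus $\kappa$ times the number of collisions of $x$ and $y$. So it is enough to find curves with many collisions whose boundary terms stay bounded.

We complexify a figure eight in $\R^2$ to obtain an annulus in $\C^2$, and push it off $\R^2$ in two opposite directions. The two resulting annuli lift to $X$. Over one half of the annulus the lifts are on the same sheet, and over the other half they are on different sheets. We make them collide $m$ times in the first half. In $\C^2$ this produces a boundary term of size $m$, which we arrange to occur at the end of the second half. In $X$ the two lifts are far apart there, so the large term is absent and the area is negative for $m\gg0$. For Theorems \ref{thm:tori} and \ref{thm:elliptic} we apply the same area formula to compact curves.

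\begin{remark}
Non-compactness is essential to our arguments, and we make no claim about compact $X$. In fact, if $U$ is a relatively compact open subset of a K\"ahler manifold, then the blow up of $U\times U$ along the diagonal is K\"ahler, and hence so is its quotient $U^{[2]}$ by \cite{Var89}. Thus in each of our examples $X^{[2]}$ is an increasing union of K\"ahler open subsets.
\end{remark}

\begin{remark}
Coverings of the complement of a totally real surface are a classical source of counterexamples. Rossi's non-fillable pseudoconcave ends \cite{Ros65} arise in this way. Corollary \ref{cor:seshadri} below is a version of the easy direction of Seshadri's criterion (cf. \cite[Theorem 1.4.13]{Laz04}), and the multiple fibers in Theorem \ref{thm:elliptic} are those of Kodaira's logarithmic transformations.
\end{remark}

Part 1 contains the area formula and its consequence for compact curves. The examples are in Part 2. In Section 3 we prove a local form of Theorem \ref{thm:flat}, valid for every non-trivial covering. Theorems \ref{thm:tori} and \ref{thm:elliptic} are proved in Section 4.

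\part{Preliminaries}

\section{Preliminaries}

We normalize $d^c$ so that $dd^c=\frac{i}{2\pi}\partial\bar\partial$. All cohomology groups have real coefficients.

\begin{definition}
A complex space is \emph{K\"ahler} if it has an open cover with smooth strictly plurisubharmonic functions whose differences are pluriharmonic on the overlaps. A \emph{taming form} on a complex manifold is a closed real $2$-form $\Omega$ such that $\Omega(v,Jv)>0$ for every non-zero tangent vector $v$.
\end{definition}

A manifold which admits a holomorphic immersion into a K\"ahler space has a K\"ahler form, and so a taming form. In all our examples we will show that the manifold $X^{[2]}$ has no taming form. The failure of $\Dou(X)$ to be K\"ahler is therefore independent of which of the usual definitions one adopts for singular spaces.

\subsection{Douady spaces of points}\label{subs:points}

Let $X$ be a connected complex manifold of dimension $n\geq 2$. Let $b:Y\to X\times X$ be the blow up of the diagonal $\Delta$, let $E$ be the exceptional divisor, and let $\ell$ be a line in a fiber of $E\to\Delta$. The involution exchanging the two factors lifts to $Y$. Its quotient is the manifold $X^{[2]}$, which is open and closed in $\Dou(X)$. The quotient map $\rho:Y\to X^{[2]}$ restricts to an embedding of $E$.

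We fix a smooth Hermitian metric on $\OO_Y(E)$. We denote its Chern form by $\Theta$ and the canonical section by $\sigma$, so that
\begin{equation}\label{eqn:PL}
dd^c\log\|\sigma\|^2=[E]-\Theta\qquad\text{and}\qquad\int_\ell\Theta=-1.
\end{equation}

\begin{lemma}\label{lem:k-to-2}
Let $k\geq 2$ and let $S\subset X$ be a set of $k-2$ points. If $X^{[k]}$ is K\"ahler, then so is $(X\setminus S)^{[2]}$.
\end{lemma}

\begin{proof}
Let $Z\in(X\setminus S)^{[2]}$. Near $Z\cup S$ the space $X^{[k]}$ is isomorphic to an open subset of $X^{[2]}\times X^{k-2}$. Hence $Z\mapsto Z\cup S$ is a holomorphic immersion.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Let $\Omega$ be a taming form on $X^{[2]}$. Then there are a closed $2$-form $\beta$ on $X\times X$, a $1$-form $\lambda$ on $Y$ and a real number $\kappa>0$ such that
\[
\rho^*\Omega=b^*\beta-\kappa\Theta+d\lambda.
\]
\end{lemma}

\begin{proof}
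The diagonal has real codimension at least $4$, so the restriction map
\[
H^2(X\times X)\to H^2((X\times X)\setminus\Delta)=H^2(Y\setminus E)
\]
is an isomorphism. Choose $\beta$ such that $\rho^*\Omega-b^*\beta$ is exact on $Y\setminus E$. The class of this form comes from $H^2(Y,Y\setminus E)\cong H^0(E)=\R$, and so it equals $-\kappa[\Theta]$ for some $\kappa\in\R$. Integrating over $\ell$ gives $\kappa=\int_{\rho(\ell)}\Omega>0$.
\end{proof}

\subsection{The area formula}

Let $A$ be a compact connected Riemann surface with smooth, possibly empty, boundary. Holomorphic maps on $A$ are understood to be defined on a slightly larger surface. A holomorphic map $f:A\to X\times X$ with $f(A)\not\subset\Delta$ has a unique holomorphic lift $F:A\to Y$.

\begin{lemma}\label{lem:area}
Let $\Omega,\beta,\lambda,\kappa$ be as in Lemma \ref{lem:decomposition}. If $f(A)\not\subset\Delta$ and $f(\partial A)\cap\Delta=\emptyset$, then
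\[
\kappa\cdot\#f^{-1}(\Delta)\leq\int_Af^*\beta+\int_{\partial A}\left(F^*\lambda+\kappa\,d^c\log\|\sigma\circ F\|^2\right).
\]
\end{lemma}

\begin{proof}
Let $N\geq\#f^{-1}(\Delta)$ be the degree of the divisor $F^*E$ on $A$. By \eqref{eqn:PL} and Stokes' theorem,
\[
\int_AF^*\Theta=N-\int_{\partial A}d^c\log\|\sigma\circ F\|^2.
\]
Therefore
\[
\int_A(\rho\circ F)^*\Omega=\int_Af^*\beta-\kappa N+\int_{\partial A}\left(F^*\lambda+\kappa\,d^c\log\|\sigma\circ F\|^2\right).
\]
The left hand side is non-negative, because $\rho\circ F$ is holomorphic.
\end{proof}

\begin{corollary}\label{cor:seshadri}
Let $S\subset X$ be a finite set such that $(X\setminus S)^{[2]}$ has a taming form. Then there is a class $\alpha\in H^2(X)$ such that $\int_Cj^*\alpha\geq1$ for every non-constant holomorphic map $j:C\to X\setminus S$ from a closed connected Riemann surface.
\end{corollary}

\begin{proof}
Since $n\geq2$, we have $H^2(X)\cong H^2(X\setminus S)$, and so we may assume that $S=\emptyset$. Let $\alpha$ be the class of $\kappa^{-1}\beta$ restricted to $X\times\{p\}$. It does not depend on $p$, as $X$ is connected. Now choose $p\in j(C)$ and apply Lemma \ref{lem:area} to $f(t)=(j(t),p)$.
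\end{proof}

\part{Non-K\"ahler Douady spaces}

\section{Coverings of the complement of a totally real plane}

Let $B\subset\C^2$ be an open ball centered at the origin, of radius $R\in(0,\infty]$. For $z\in\C^2$ we write $\iota(z)=\im z_1+i\im z_2$, so that $\R^2=\{\iota=0\}$.

\begin{definition}
The universal cover of $B\setminus\R^2$ is
\[
\wt X=\{(z,\vartheta)\in B\times\R\;|\;\iota(z)\in\R_{>0}\cdot e^{i\vartheta}\}.
\]
For an integer $d\geq1$ let $X_d(B)$ be the quotient of $\wt X$ by $\vartheta\mapsto\vartheta+2\pi d$, and let $X_\infty(B)=\wt X$. These are all the connected coverings of $B\setminus\R^2$. We denote their projections to $\C^2$ by $\varpi$, and give them the complex structure and the flat K\"ahler metric pulled back by $\varpi$.
\end{definition}

The coordinates $(\re z,|\iota(z)|,\vartheta)$ identify $\wt X$ with a convex open subset of $\R^4$. In particular $\wt X$ is diffeomorphic to $\R^4$.

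\subsection{A complexified figure eight}

We write $t=u+iv$ for a point of the cylinder $\C/2\pi\Z$. Fix $0<c<R/2$ and define
\[
\gamma(t)=c\,(\sin t,\sin 2t),\qquad\Psi(t,r)=\gamma(t)+r\cdot(-\gamma_2'(t),\gamma_1'(t)),\quad r\in\C.
\]
Note that $\gamma'$ has no zeros, since $\cos t=0$ implies $\cos2t=-1$. We put $\zeta(t,r)=\im t+i\im r$. For $a>0$ let
\begin{align*}
U&=\{(t,r)\;|\;|\im t|<2a,\ |r|<2a\},\\
U^+&=\{(t,r)\in U\;|\;\zeta(t,r)\notin -i\,\R_{\geq0}\},\\
U^-&=\{(t,r)\in U\;|\;\zeta(t,r)\notin i\,\R_{\geq0}\}.
\end{align*}
Both $U^+$ and $U^-$ contain $U\cap\{\im t\neq0\}$.

\begin{lemma}\label{lem:lifts}
For $0<a\ll1$ there are holomorphic maps $\Psi^\pm:U^\pm\to\wt X$ with $\varpi\circ\Psi^\pm=\Psi$ such that
\begin{enumerate}
\item $\Psi^+=\Psi^-$ on $U\cap\{\im t>0\}$, and
\item $\vartheta\circ\Psi^+=\vartheta\circ\Psi^-+2\pi$ on $U\cap\{\im t<0\}$.
\end{enumerate}
\end{lemma}

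\begin{proof}
For real $u$ let
\[
w(u)=\gamma_1'(u)+i\gamma_2'(u)=c\,(\cos u+2i\cos2u).
\]
This function omits the half-line $i\,\R_{\geq0}$, so it has a continuous \emph{periodic} argument $\phi(u)$. (This is the reason for using a figure eight rather than a circle.)

The map $\Psi$ is real on real points, so the smooth function $\iota\circ\Psi$ vanishes where $\im t=\im r=0$. Hence
\[
\iota\circ\Psi=G_1\cdot\im t+G_2\cdot\im r
\]
for continuous functions $G_1,G_2$ on $(\C/2\pi\Z)\times\C$. Differentiating at a point $(u,0)$ with $u$ real gives $G_1=w(u)$ and $G_2=-\gamma_2'(u)+i\gamma_1'(u)=iw(u)$ at that point. These points form a compact set, which $\Psi$ maps into $B$. So for $0<a\ll1$ we have $\Psi(U)\subset B$ and
\begin{equation}\label{eqn:near}
|\iota\circ\Psi-w(u)\zeta|\leq\tfrac12|w(u)\zeta|\qquad\text{on }U.
\end{equation}
In particular $\Psi(U^\pm)\subset B\setminus\R^2$.

Let $\arg^+$ and $\arg^-$ be the branches of the argument with values in $(-\frac\pi2,\frac{3\pi}2)$ and $(-\frac{3\pi}2,\frac\pi2)$ respectively, and let $\Arg$ be the principal branch. By \eqref{eqn:near},
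\[
\vartheta^\pm=\phi(u)+\arg^\pm\zeta+\Arg\frac{\iota\circ\Psi}{w(u)\zeta}
\]
is a continuous argument of $\iota\circ\Psi$ on $U^\pm$. Thus $\Psi^\pm=(\Psi,\vartheta^\pm)$ is a continuous lift of $\Psi$, and hence it is holomorphic. Finally, $\arg^+\zeta-\arg^-\zeta$ equals $0$ if $\re\zeta>0$ and $2\pi$ if $\re\zeta<0$.
\end{proof}

\subsection{Annuli with many collisions}

The following local result is the main step towards Theorem \ref{thm:flat}.

\begin{theorem}\label{thm:local}
Let $X=X_d(B)$ with $2\leq d\leq\infty$. Then $X^{[2]}$ has no taming form.
\end{theorem}

\begin{proof}
Suppose that $\Omega$ is a taming form, and let $\beta,\lambda,\kappa$ be given by Lemma \ref{lem:decomposition}. Fix $a$ as in Lemma \ref{lem:lifts} and consider the annuli
\[
A=\{|v|\leq a\}\subset A'=\{|v|<\tfrac32a\}\subset\C/2\pi\Z.
\]
For a positive integer $m$ let
\[
g_m(t)=1-e^{-im(t-ia/2)},\qquad q_m(t)=1-e^{im(t-ia/2)},\qquad\eta_m=e^{-3am}.
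\]
Since $|e^{-im(t-ia/2)}|=e^{m(v-a/2)}$, these functions have the following properties.
\begin{enumerate}
\item[(a)] $\re g_m>0$ on $\{v<a/2\}$.
\item[(b)] $q_m\to1$ locally uniformly on $\{v>a/2\}$ as $m\to\infty$.
\item[(c)] $g_m$ and $q_m$ both vanish at the $m$ points $t_j=2\pi j/m+ia/2$, $0\leq j<m$.
\item[(d)] $|\eta_mg_m|\leq2e^{-am}$ and $|\eta_mq_m|\leq2e^{-am}$ on $A'$.
\end{enumerate}

\begin{claim}\label{clm:annuli}
For $m\gg0$ the formulas
\[
x_m(t)=\Psi^+\big(t,\;i\eta_m^2g_m(t)\big),\qquad y_m(t)=\Psi^-\big(t+\eta_mq_m(t),\;-i\eta_m^2g_m(t)\big)
\]
define holomorphic maps $A'\to\wt X$, and $x_m(t_j)=y_m(t_j)$ for all $j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:annuli}]
By (d) we may assume that $|\eta_mq_m|<a/2$ and $|\eta_m^2g_m|<2a$ on $A'$. Then the points at which $\Psi^+$ and $\Psi^-$ are evaluated lie in $U$.

At the first point $\zeta=v+i\eta_m^2\re g_m$. If $\re\zeta=0$, then $v=0$, and so $\im\zeta>0$ by (a). Hence this point is in $U^+$.

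At the second point $\zeta=v+\eta_m\im q_m-i\eta_m^2\re g_m$. If $\re\zeta=0$, then $|v|<a/2$, and so $\im\zeta<0$ by (a). Hence this point is in $U^-$.

By (c) and Lemma \ref{lem:lifts}(1), $x_m(t_j)=\Psi^+(t_j,0)=\Psi^-(t_j,0)=y_m(t_j)$.
\end{proof}

Let $f_m:A'\to X\times X$ be the composition of $(x_m,y_m)$ with the covering map $\wt X\times\wt X\to X\times X$. By Claim \ref{clm:annuli}, $f_m$ sends at least $m$ points of $A$ to the diagonal.

\begin{claim}\label{clm:boundary}
For $m\gg0$ we have $f_m(\partial A)\cap\Delta=\emptyset$. If $F_m:A'\to Y$ is the lift of $f_m$, then the three sequences
\[
\int_Af_m^*\beta,\qquad\int_{\partial A}F_m^*\lambda,\qquad\int_{\partial A}d^c\log\|\sigma\circ F_m\|^2
\]
converge as $m\to\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:boundary}]
Recall that a locally uniformly convergent sequence of holomorphic maps converges together with all its derivatives. By (d),
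\begin{equation}\label{eqn:limit}
x_m\to\Psi^+(\cdot,0)\qquad\text{and}\qquad y_m\to\Psi^-(\cdot,0)
\end{equation}
locally uniformly on $A'\cap\{v\neq0\}$, which is a neighborhood of $\partial A$. Since $\wt X\times\wt X$ is contractible, the pull-back of $\beta$ to it equals $d\mu$ for some $1$-form $\mu$. So $\int_Af_m^*\beta=\int_{\partial A}(x_m,y_m)^*\mu$, and this converges by \eqref{eqn:limit}. For the remaining assertions we treat the two boundary circles separately.

Near the circle $\{v=-a\}$, the $\vartheta$-coordinates of the two limits in \eqref{eqn:limit} differ by $2\pi$, by Lemma \ref{lem:lifts}(2). As $d\geq2$, their images in $X$ are distinct. Thus $f_m$ converges there to a map into $(X\times X)\setminus\Delta=Y\setminus E$. On this set $\lambda$ and $\log\|\sigma\|^2$ are smooth, so the integrals over this circle converge.

Near the circle $\{v=a\}$ the two limits agree, by Lemma \ref{lem:lifts}(1). Let $x_\infty$ be the induced map to $X$. The map
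\[
(p,p')\mapsto(p,\varpi(p')-\varpi(p))
\]
identifies a neighborhood $W$ of $\Delta$ with a neighborhood of $X\times\{0\}$ in $X\times\C^2$. Accordingly it identifies $b^{-1}(W)$ with an open subset of $X\times\operatorname{Bl}_0\C^2\subset X\times\C^2\times\PP^1$. On $b^{-1}(W)$ we have $\|\sigma\|=h\cdot|\varpi(p')-\varpi(p)|$ for a smooth positive function $h$.

Let $D_m=\varpi\circ y_m-\varpi\circ x_m$. By (b), (d) and Taylor's formula,
\[
\frac{D_m(t)}{\eta_m}=\frac{\Psi(t+\eta_mq_m,-i\eta_m^2g_m)-\Psi(t,i\eta_m^2g_m)}{\eta_m}\longrightarrow\gamma'(t)
\]
uniformly near $\{v=a\}$. Since $\gamma'$ has no zeros, $f_m$ maps a neighborhood of this circle into $W\setminus\Delta$ for $m\gg0$. On this neighborhood $F_m$ converges to the holomorphic map $F_\infty=(x_\infty,0,[\gamma'])$, and
\[
\log\|\sigma\circ F_m\|^2-\log\eta_m^2=\log(h\circ F_m)^2+\log|D_m/\eta_m|^2
\]
converges smoothly to $\log(h\circ F_\infty)^2+\log|\gamma'|^2$. The constant $\log\eta_m^2$ is killed by $d^c$, so the integrals over this circle converge as well.
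\end{proof}

By Lemma \ref{lem:area} and the two claims, $\kappa m$ is bounded above as $m\to\infty$. This contradicts $\kappa>0$.
\end{proof}

\begin{corollary}\label{cor:containing}
Let $M$ be a connected complex manifold which contains $X_d(B)$ as a locally closed submanifold, for some $B$ and some $2\leq d\leq\infty$. Then $M^{[k]}$ is not K\"ahler for any $k\geq2$.
\end{corollary}

\begin{proof}
Let $B'\subsetneq B$ be a smaller ball centered at the origin, and choose a set $S$ of $k-2$ points in $X_d(B)\setminus X_d(B')$. If $M^{[k]}$ is K\"ahler, then so is $(M\setminus S)^{[2]}$ by Lemma \ref{lem:k-to-2}. Hence so is its submanifold $X_d(B')^{[2]}$, contrary to Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
We have seen that $X=X_\infty(\C^2)$ is a flat K\"ahler surface diffeomorphic to $\R^4$. Now apply Corollary \ref{cor:containing} to $M=X\times\C^{n-2}$ for $n\geq2$.
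\end{proof}

Since Theorem \ref{thm:local} is local, it also gives the following criterion.

\begin{corollary}
Let $M$ be a compact K\"ahler surface, let $\Sigma\subset M$ be a closed real-analytic totally real submanifold of real dimension $2$, and let $X\to M\setminus\Sigma$ be a connected finite unramified covering. Fix $k\geq2$. Then $X^{[k]}$ is K\"ahler if and only if the covering extends to an unramified covering of $M$.
\end{corollary}

\begin{proof}
If the covering extends to $M'\to M$, then $X^{[k]}$ is open in $(M')^{[k]}$, which is K\"ahler by \cite{Var84}, \cite{Var89}. Conversely, suppose that $X^{[k]}$ is K\"ahler. Every point of $\Sigma$ is the center of a coordinate ball $B$ in which $\Sigma=B\cap\R^2$. By Corollary \ref{cor:containing}, every component of the preimage of $B\setminus\R^2$ in $X$ has degree one. So the covering is trivial over $B\setminus\R^2$, and it extends across $\Sigma$.
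\end{proof}

\section{Holomorphically convex examples}

\subsection{Families of polarized tori}

Let $(V,\omega)$ and $\Lambda$ be as in Theorem \ref{thm:tori}. Choose real linear coordinates $(\xi,\xi')\in\R^g\times\R^g$ on $V$ with $\omega=\sum d\xi_j\wedge d\xi_j'$. They need not be adapted to $\Lambda$. Let $\HH_g$ be the Siegel space of complex symmetric $g\times g$ matrices $\tau$ with $\im\tau>0$.

For $\tau\in\HH_g$, the isomorphism $V\to\C^g$, $(\xi,\xi')\mapsto\xi+\tau\xi'$, defines a complex structure $J_\tau$ on $V$. It is classical that the $J_\tau$ are exactly the complex structures $J$ \emph{compatible} with $\omega$, that is, those for which $\omega(\cdot,J\cdot)$ is symmetric and positive definite.

\begin{definition}\label{def:tori}
Let $V$ act holomorphically on $\HH_g\times\C^g$ by
\[
(\xi,\xi')\cdot(\tau,z)=(\tau,z+\xi+\tau\xi').
\]
The \emph{universal family of tori polarized by $\omega$} is $\TT=(\HH_g\times\C^g)/\Lambda\to\HH_g$. It is diffeomorphic to $\HH_g\times V/\Lambda$, and its fiber over $\tau$ is $(V/\Lambda,J_\tau)$.
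\end{definition}

The metric in the next lemma is the standard invariant metric on the Siegel--Jacobi space.

\begin{lemma}\label{lem:tori-kahler}
$\TT$ is holomorphically convex and has a complete K\"ahler metric.
\end{lemma}

\begin{proof}
The first assertion holds because $\TT$ is proper over the Stein manifold $\HH_g$. For the second, put $P=\im\tau$ and $y=\im z$, and let
\[
\varphi={}^ty\,P^{-1}y-\log\det P.
\]
The second derivative of $\varphi$ in a direction $(\dot P,\dot y)\neq0$ is
\[
2\,{}^t(\dot y-\dot PP^{-1}y)\,P^{-1}(\dot y-\dot PP^{-1}y)+\operatorname{tr}(P^{-1}\dot PP^{-1}\dot P)>0.
\]
As $\varphi$ depends only on the imaginary parts of the coordinates, it is strictly plurisubharmonic. The action of $(\xi,\xi')$ changes $\varphi$ by the pluriharmonic function $2\,{}^t\xi'y+{}^t\xi'P\xi'$. Hence $dd^c\varphi$ is $V$-invariant and descends to $\TT$.

The form $dd^c\varphi$ is also invariant under real translations of $\tau$ and under the maps $(\tau,z)\mapsto(G\tau\,{}^tG,Gz)$ for $G\in GL_g(\R)$. Together with $V$, these maps generate a transitive group of isometries of $\HH_g\times\C^g$. So the metric is complete.
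\end{proof}

\begin{lemma}\label{lem:lattice}
Suppose that there is an alternating form $\alpha$ on $V$ such that $\alpha(e,e')\geq1$ for all $e,e'\in\Lambda$ with $\omega(e,e')>0$. Then a positive multiple of $\omega$ is integral on $\Lambda$.
\end{lemma}

\begin{proof}
Since $\Lambda\otimes\Q$ is dense in $V$, we have $\alpha(e,e')\geq0$ for all $e,e'\in V$ with $\omega(e,e')>0$. So for every $e\neq0$ the linear form $\alpha(e,\cdot)$ is a multiple of $\omega(e,\cdot)$. Write $\alpha=\omega(L\cdot,\cdot)$ with $L\in\operatorname{End}(V)$. Then every non-zero vector is an eigenvector of $L$. Hence $\alpha=s\omega$ for some $s\in\R$, and $s>0$ by our hypothesis.

It follows that the non-zero values of $\omega$ on $\Lambda\times\Lambda$ have absolute value at least $1/s$. Thus for $0\neq e\in\Lambda$ the group $\omega(e,\Lambda)$ is discrete. We can therefore write $\omega(e,\cdot)=c_el_e$, where $c_e>0$ and $l_e$ is a linear form which is integral on $\Lambda$. If $e,e'\in\Lambda$ are linearly independent, then so are $l_e$ and $l_{e'}$, and
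\[
l_{e+e'}=\frac{c_e}{c_{e+e'}}\,l_e+\frac{c_{e'}}{c_{e+e'}}\,l_{e'}.
\]
All three forms are rational, so both coefficients are rational, and $c_e/c_{e'}\in\Q$. Applying this to a basis $e_1,\ldots,e_{2g}$ of $\Lambda$, we see that $\omega/c_{e_1}$ is rational on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
The first assertion is Lemma \ref{lem:tori-kahler}, and (1) implies (2) because $\TT^{[k]}$ is open in $\Dou(\TT)$.

Assume (2), and choose a set $S\subset\TT$ of $k-2$ points. By Lemma \ref{lem:k-to-2} and Corollary \ref{cor:seshadri}, there is a class $\alpha\in H^2(\TT)=\bigwedge^2V^*$ of degree at least $1$ on every compact curve which avoids $S$.

Let $e,e'\in\Lambda$ satisfy $\omega(e,e')>0$, and let $\Pi\subset V$ be the plane which they span. Then $V=\Pi\oplus\Pi^\perp$, where $\Pi^\perp$ is the symplectic orthogonal. Define $J$ by $Je=e'$ and $Je'=-e$ on $\Pi$, and by any compatible complex structure on $\Pi^\perp$. This $J$ is compatible with $\omega$, so $J=J_\tau$ for some $\tau\in\HH_g$. We obtain a non-constant holomorphic map $j$ from the elliptic curve $C=\Pi/(\Z e+\Z e')$ to the fiber over $\tau$. As $g\geq2$, after a general translation in this fiber $j(C)$ avoids $S$. Hence
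\[
\alpha(e,e')=\int_Cj^*\alpha\geq1,
\]
and (3) follows from Lemma \ref{lem:lattice}.

Finally, assume (3). Then $\TT$ is isomorphic to the usual universal family of polarized abelian varieties of some type over $\HH_g$, which carries a line bundle inducing the polarization on every fiber (see \cite[\S8.7]{BL04}). By Lefschetz's theorem \cite[Theorem 4.5.1]{BL04}, the theta functions of its third power embed $\TT$ in $\HH_g\times\PP^N$. So $\TT$ is a locally closed submanifold of some $\PP^{N'}$, and $\Dou(\TT)$ is a locally closed subspace of $\Dou(\PP^{N'})$. The latter is the complex space associated with the Hilbert scheme of $\PP^{N'}$, whose connected components are projective \cite{Gro61}. This proves (1).
\end{proof}

\subsection{An elliptic surface}

In the last example the curves of small area are the reduced multiple fibers of an elliptic fibration.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
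We use the uniformization theorem with prescribed branching (see \cite[IV.9]{FK92}). It gives a simply connected Riemann surface $\DD$ and a properly discontinuous group $\Gamma\subset\operatorname{Aut}(\DD)$ with $\DD/\Gamma\cong\C$, such that $\DD\to\C$ is branched to order $m$ over each integer $m\geq2$ and is unbranched elsewhere. Since the orders of the stabilizers are unbounded, $\DD$ is the unit disc.

Let $c_m$ be a small loop around $m$. The group $\Gamma$ is the quotient of $\pi_1(\C\setminus\{2,3,\ldots\})$ by the normal subgroup generated by the elements $c_m^m$. Every non-trivial stabilizer is generated by a conjugate of some $c_m$.

Let $T=\C/(\Z+i\Z)$. To a loop with winding number $n_m$ around $m$ we assign the finite sum $\sum n_m/m\in T$. This defines a homomorphism $\chi:\Gamma\to T$ which is injective on every stabilizer. Hence the action
\[
\delta\cdot(z,p)=(\delta z,p+\chi(\delta)),\qquad\delta\in\Gamma,
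\]
on $\DD\times T$ is free and properly discontinuous. Let $X$ be the quotient. The product of the Poincar\'e metric and the flat metric descends to a complete locally symmetric K\"ahler metric on $X$. The projection $X\to\C$ is proper, so $X$ is holomorphically convex.

Suppose that $X^{[k]}$ is K\"ahler for some $k\geq2$. Choose a set $S$ of $k-2$ points in the fiber over $0$, and let $\alpha\in H^2(X)$ be the class given by Lemma \ref{lem:k-to-2} and Corollary \ref{cor:seshadri}. The maps $j_z:T=\{z\}\times T\to X$ are all homotopic, so $\int_Tj_z^*\alpha$ does not depend on $z\in\DD$. If $z$ lies over the integer $m\geq2$, then $j_z$ avoids $S$ and factors through the isogeny $T\to T/\langle1/m\rangle$ of degree $m$. Therefore $\int_Tj_z^*\alpha\geq m$ for every $m\geq2$, which is impossible.
\end{proof}

\begin{thebibliography}{Dou66}

\bibitem[AS06]{AS06}
R.~Axelsson and G.~Schumacher, \emph{K\"ahler geometry of Douady spaces}, Manuscripta Math. \textbf{121} (2006), 277--291.

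\bibitem[AS18]{AS18}
R.~Axelsson and G.~Schumacher, \emph{The Weil--Petersson current on Douady spaces}, arXiv:1812.07623.

\bibitem[BL04]{BL04}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[BV89]{BV89}
D.~Barlet and J.~Varouchas, \emph{Fonctions holomorphes sur l'espace des cycles}, Bull. Soc. Math. France \textbf{117} (1989), 327--341.

\bibitem[Dou66]{Dou66}
A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier \textbf{16} (1966), 1--95.

\bibitem[FK92]{FK92}
H.~M.~Farkas and I.~Kra, \emph{Riemann surfaces}, second edition, Grad. Texts in Math. 71, Springer, 1992.

\bibitem[Fuj78]{Fuj78}
A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

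\bibitem[Gro61]{Gro61}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, Exp. 221.

\bibitem[Hir77]{Hir77}
H.~Hironaka, \emph{Fundamental problems on Douady spaces} (in Japanese), Report of the Symposium at Kinosaki, 1977.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

\bibitem[Ros65]{Ros65}
H.~Rossi, \emph{Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 242--256.

\bibitem[Var84]{Var84}
J.~Varouchas, \emph{Stabilit\'e de la classe des vari\'et\'es k\"ahl\'eriennes par certains morphismes propres}, Invent. Math. \textbf{77} (1984), 117--127.

\bibitem[Var89]{Var89}
J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

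\end{thebibliography}

\end{document}
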